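\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proof}{\noindent{\bf Proof}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large A short proof of the occupation time fluctuation\\[.2cm]
limits for inhomogeneous Poisson particle systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
\medskip

Bojdecki, Gorostiza and Talarczyk found Gaussian functional limits, in six regimes, for the occupation time fluctuations of independent symmetric $\alpha$-stable particles in $\R^d$ started from a Poisson measure with intensity $(1+|x|^\gamma)^{-1}dx$. We give one short proof for all six, including the regime $\gamma<d<\alpha$ of weighted fractional Brownian motion. Tightness is deduced from the convergence of covariances and a single fourth moment, by concentrating the occupation time of each particle at one random instant and applying Doob's inequality. Only the growth of the intensity measure on large balls is used, so general intensities are allowed in the critical case $\gamma=d$ as well.

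\section{Introduction}

Occupation times of Poisson systems of independent particles are well understood when the initial intensity is the Lebesgue measure $\lambda$ (see \cite{BGT1,BGT2} and the works cited there). Bojdecki, Gorostiza and Talarczyk \cite{BGT} showed that new limits appear for the intensity
\begin{equation}\label{mu}
\mu(dx)=\frac{dx}{1+|x|^\gamma},\qquad\gamma>0.
\end{equation}
The principal one, for $\gamma<d<\alpha$, is the process later named weighted fractional Brownian motion \cite{BGT3}. The aim of this paper is to give a simpler proof of their fluctuation theorems.

In the model, the initial positions form a Poisson point measure on $\R^d$ with intensity $\mu$. The particles then follow independent L\'evy processes whose increments over time $t$ have characteristic function $e^{-t|z|^\alpha}$, $0<\alpha\le2$. If $N_s$ is the counting measure of the positions at time $s$, the object of study is
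\begin{equation}\label{XT}
X_T(t)=\frac1{F_T}\int_0^{Tt}(N_s-EN_s)\,ds,\qquad t\ge0,
\end{equation}
as $T\to\infty$, with a deterministic norming $F_T$.

The proof in \cite{BGT} passes to a space-time random field and analyzes its Laplace transform through a Feynman--Kac equation. Each regime needs its own computation, and for $\gamma<\alpha$ tightness rests on estimates for moments of increments of arbitrarily high order. Later work showed that finite-dimensional limits follow more directly from second and third moments. This was done by Garz\'on \cite{G} for a two-parameter version of the case $\gamma<d<\alpha$, and in \cite{BGT4} for quasi-homogeneous initial states. Jaramillo and Murillo-Salas \cite{JM} give quantitative third moment bounds for one-dimensional marginals. We use the same third moment argument. It does not give tightness, which in \cite{G} is proved only for homogeneous intensities, the need for high moments being named as the obstacle.

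Two observations shorten the rest of the proof. The first is that, for a nonnegative test function, each particle contributes a nondecreasing path. Such a path is the expectation of a path with one jump at a random time. Hence the fluctuation process is a conditional expectation of a process with independent increments, and Doob's inequality reduces tightness to the convergence of covariances (Lemma \ref{max}). No rate for the increments is needed. The second is that the covariance is an integral of product measures whose factors converge weakly. The six regimes differ only in the normings of the two factors, so one computation covers them all.

The first observation has antecedents in empirical process theory. The central limit theorem for i.i.d.\ monotone processes is proved by bracketing in \cite[Example 2.11.16]{VW}, and the control function $V$ in Lemma \ref{max} is the one used there. Passing from indicator functions to their mixtures is also a known device; see \cite[Section 2.10]{VW} and \cite{RW}. Lemma \ref{max} is an elementary Poisson version of these ideas, and we prove it directly. No result of \cite{BGT} is used.

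We write $\Sc$ for the Schwartz space on $\R^d$, $\Sc'$ for its dual, and $\la\cdot,\cdot\ra$ for the pairing. The transition density of the motion is $p_s$, and $\T_s\varphi=p_s*\varphi$. For $d>\alpha$ the potential operator is $G=\int_0^\infty\T_s\,ds$. Closed balls are denoted by $B(y,r)$. The letter $C$ stands for constants that may depend on the model and on test functions, but not on time or space variables.

Section 2 contains the statements and Section 3 the proofs.

\section{Results}

Let $0\le\gamma\le d$. We assume that $\mu$ is a Borel measure such that, for some $c\in(0,\infty)$,
\begin{equation}\label{growth}
\mu(B(0,r))\sim c\,\ell(r)\quad\text{as }r\to\infty,\qquad
\ell(r)=\begin{cases}r^{d-\gamma},&\gamma<d,\\ \log(1+r),&\gamma=d.\end{cases}
\end{equation}
This holds for (\ref{mu}). Gaussian limits occur when also $\gamma\le\alpha$. In that range put
$$a=1-\gamma/\alpha,\qquad b=(1-d/\alpha)^+,\qquad F_T=(R_TQ_T)^{1/2},$$
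where $R_T$ and $Q_T$ are given, for $T\ge2$, by the following table. Its last column names the corresponding theorem of \cite{BGT}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
case&$R_T$&$Q_T$&$F_T$&Theorem\\ \hline
$\gamma<d<\alpha$&$T^a$&$T^b$&$T^{1-(d+\gamma)/2\alpha}$&2.1\\
$\gamma<d=\alpha$&$T^a$&$\log T$&$(T^{1-\gamma/\alpha}\log T)^{1/2}$&2.3\\
$\gamma<\alpha<d$&$T^a$&$1$&$T^{(1-\gamma/\alpha)/2}$&2.4\\
$\gamma=\alpha<d$&$\log T$&$1$&$(\log T)^{1/2}$&2.5\\
$\gamma=d<\alpha$&$T^a\log T$&$T^b$&$T^{1-d/\alpha}(\log T)^{1/2}$&2.7\\
$\gamma=d=\alpha$&$(\log T)^2$&$\log T$&$(\log T)^{3/2}$&2.8
\end{tabular}
\end{center}

\noindent In every row
\begin{equation}\label{QR}
Q_T/R_T\to0.
\end{equation}
The limits have a spatial covariance $\Lambda$ and a temporal covariance $\Gamma$, defined by
$$\Lambda(\varphi,\psi)=\begin{cases}\la\lambda,\varphi\ra\la\lambda,\psi\ra,&d\le\alpha,\\[2pt]
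\int\varphi\,G\psi\,d\lambda,&d>\alpha,\end{cases}$$
$$\Gamma(s,t)=\begin{cases}
\displaystyle\int_0^{s\wedge t}u^{-\gamma/\alpha}\big((t-u)^{1-d/\alpha}+(s-u)^{1-d/\alpha}\big)\,du,&d<\alpha,\\[8pt]
(s\wedge t)^{1-\gamma/\alpha}/(1-\gamma/\alpha),&\gamma<\alpha\le d,\\[2pt]
1,&\gamma=\alpha.\end{cases}$$

\begin{theorem}\label{main}
Assume (\ref{growth}) with $0\le\gamma\le d\wedge\alpha$. There is a constant $K>0$ such that $X_T$ converges in law, as $T\to\infty$, to the centered Gaussian process $X$ with
\begin{equation}\label{limit}
E\la X(s),\varphi\ra\la X(t),\psi\ra=K^2\Lambda(\varphi,\psi)\Gamma(s,t),\qquad\varphi,\psi\in\Sc.
\end{equation}
If $\gamma<\alpha$, the convergence holds in $C([0,\tau],\Sc')$ for every $\tau>0$. If $\gamma=\alpha$, it holds in $C([\varepsilon,\tau],\Sc')$ for all $0<\varepsilon<\tau$.
\end{theorem}

For $d\le\alpha$, formula (\ref{limit}) says that $X=K\lambda\xi$, where $\xi$ is a real centered Gaussian process with covariance $\Gamma$. For $d<\alpha$ this $\xi$ is a weighted fractional Brownian motion. For $\gamma<\alpha\le d$ the limit is a time-inhomogeneous Wiener process, and for $\gamma=\alpha$ it is constant in time. Thus Theorem \ref{main} contains the six theorems listed in the table, with the same normings and topologies.

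It also covers the larger class of intensities in \cite[Proposition 2.9]{BGT}.

\begin{proposition}\label{general}
Let $0<\gamma\le d$ and $\mu(dx)=\nu(dx)+h(x)(1+|x|^\gamma)^{-1}dx$. Suppose that $\nu$ is a finite measure, $h\ge0$, and $r^{-d}\int_{|x|\le r}h(x)\,dx\to c_0\in(0,\infty)$ as $r\to\infty$. Then (\ref{growth}) holds.
\end{proposition}

\begin{remark}{\rm
(a) In \cite{BGT} such measures are treated for $\gamma<d$ and bounded $h$. The question of a suitable condition for $\gamma=d$ is left open in Section 3.8 of that paper. By Proposition \ref{general}, the same averaging condition suffices.

(b) The remaining parameter values do not lead to Gaussian fluctuation theorems. If $\alpha<d\wedge\gamma$, the total occupation time is finite. If $d\le\alpha$ and $\gamma>d$, the system has finitely many particles, and \cite[Theorems 2.11 and 2.13]{BGT} give limits of Darling--Kac type for the uncentered occupation time. Those two results are not considered here.}
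\end{remark}

\section{Proofs}

\subsection{General scheme}

We may take $\tau=1$, because $X_T(\tau t)=(F_{\tau T}/F_T)X_{\tau T}(t)$, while $F_{\tau T}/F_T\to\tau^{(a+b)/2}$ and $\Gamma$ is homogeneous of degree $a+b$. Let $I=[t_0,1]$, where $t_0=0$ if $\gamma<\alpha$ and $t_0=\varepsilon$ if $\gamma=\alpha$. Convergence is proved along an arbitrary sequence $T\to\infty$.

We use Mitoma's theorem \cite{M} in the following form. Suppose that $Y_k$ are continuous $\Sc'$-valued processes on $I$, that $\la Y_k,\varphi\ra$ is tight in $C(I)$ for each $\varphi\in\Sc$, and that all vectors $(\la Y_k(s_j),\varphi_j\ra)_{j\le m}$ converge in law. Then $Y_k$ converges in law in $C(I,\Sc')$.

Put $w(y)=(1+|y|)^{-2d-1}$, and let $\F$ be the class of Borel functions $\varphi$ with $0\le\varphi\le Cw$ for some $C$. Every element of $\Sc$ is a difference of two elements of $\F$.

The trajectories $\omega_i$ of the particles form a Poisson measure with $\sigma$-finite intensity $n=\int P_x\,\mu(dx)$, where $P_x$ is the law of the motion started at $x$. For $f\in L^1(n)$ write $\bar\Pi(f)=\sum_if(\omega_i)-\int f\,dn$. Then
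\begin{equation}\label{rep}
\la X_T(t),\varphi\ra=\bar\Pi(f^{T,\varphi}_t),\qquad
f_t^{T,\varphi}(\omega)=\frac1{F_T}\int_0^{Tt}\varphi(\omega(s))\,ds.
\end{equation}
For any Poisson measure and $f,g\in L^1(n)\cap L^4(n)$ we have the standard formulas
\begin{gather}
Ee^{i\bar\Pi(f)}=\exp\int(e^{if}-1-if)\,dn,\label{cf}\\
E\bar\Pi(f)\bar\Pi(g)=\int fg\,dn,\qquad
E\bar\Pi(f)^4=\int f^4dn+3\Big(\int f^2dn\Big)^2.\label{mom}
\end{gather}
We shall show that the covariances converge and that the third and fourth moments of $f_1^{T,w}$ under $n$ tend to zero. Formula (\ref{cf}) then gives the finite-dimensional limits, and the next lemma gives tightness.

\subsection{A maximal inequality for nondecreasing paths}

\begin{lemma}\label{max}
Let $(\omega_i)$ be a Poisson measure with $\sigma$-finite intensity $n$. Let $f_t\ge0$, $t\in[t_0,1]$, be measurable functions that are continuous and nondecreasing in $t$, with $f_1\in L^1(n)\cap L^4(n)$. Put
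$$Z(t)=\bar\Pi(f_t),\qquad V(t)=EZ(t)Z(1)=\int f_tf_1\,dn.$$
Then for every partition $t_0<t_1<\dots<t_m=1$,
$$E\max_j\sup_{t_{j-1}\le t\le t_j}|Z(t)-Z(t_{j-1})|^4
\le4\int f_1^4\,dn+12\,V(1)\max_j\big(V(t_j)-V(t_{j-1})\big).$$
\end{lemma}

\proof Attach to the points $\omega_i$ independent marks $U_i$, uniform on $(0,1)$. The pairs $(\omega_i,U_i)$ form a Poisson measure with intensity $n(d\omega)\,du$. Define
$$g_t(\omega,u)=f_1(\omega)\,{\bf 1}\{uf_1(\omega)\le f_t(\omega)\},\qquad
M(t)=\sum_ig_t(\omega_i,U_i)-\int f_t\,dn.$$
Since $\sum_if_1(\omega_i)<\infty$ a.s., $Z$ is continuous and $M$ is right-continuous. Since $\int_0^1g_t\,du=f_t$,
\begin{equation}\label{cond}
Z(t)=E\big[M(t)\,\big|\,(\omega_i)\big].
\end{equation}
For $s<t$ we have $g_t-g_s=f_1{\bf 1}\{f_s<uf_1\le f_t\}$. Disjoint time intervals give disjoint sets here, so $M$ has independent centered increments. Moreover,
$$\int\!\!\int_0^1(g_t-g_s)^k\,du\,dn=\int f_1^{k-1}(f_t-f_s)\,dn,\qquad k=2,4.$$
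Apply (\ref{cond}) with Jensen's inequality, then Doob's $L^4$ inequality, and then (\ref{mom}). This gives
\begin{align*}
E\sup_{t_{j-1}\le t\le t_j}|Z(t)-Z(t_{j-1})|^4
&\le E\sup_{t_{j-1}\le t\le t_j}|M(t)-M(t_{j-1})|^4\\
&\le(4/3)^4\,E|M(t_j)-M(t_{j-1})|^4\\
&\le4\int f_1^3(f_{t_j}-f_{t_{j-1}})\,dn+12\big(V(t_j)-V(t_{j-1})\big)^2.
\end{align*}
Summing over $j$ proves the lemma, as $V$ is nonnegative and nondecreasing.\qed

\subsection{Large time behavior of the stable semigroup}

The density $p_1$ is bounded and continuous, and $p_s(x)=s^{-d/\alpha}p_1(s^{-1/\alpha}x)$. Also, $p_1$ is a nonincreasing function of $|x|$, being a mixture of centered isotropic Gaussian densities. Let
$$\rho_s(y)=\int p_s(y-x)\,\mu(dx),$$
which is the density of $EN_s$. The next lemma shows that $Q_T$ is the order of the mean occupation time of one particle, and $R_T$ that of the whole system.

\begin{lemma}\label{asym}
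Under the assumptions of Theorem \ref{main} the following hold.

(a) For $\psi\in\F$, $y\in\R^d$ and $t>0$,
$$\frac1{Q_T}\int_0^{Tt}\T_s\psi(y)\,ds\to t^bA\psi(y),\qquad
\sup_{T\ge2}\sup_y\frac1{Q_T}\int_0^T\T_s\psi(y)\,ds<\infty.$$
Here $A\psi=G\psi$ if $d>\alpha$, and $A\psi$ is the constant $c_1\la\lambda,\psi\ra$ if $d\le\alpha$, with $c_1>0$.

(b) There are $c_2>0$ and a function $\bar\rho$ with $\int\bar\rho\,w\,d\lambda<\infty$ such that, for almost every $y$ and all $t>0$,
$$\frac1{R_T}\int_0^{Tt}\rho_s(y)\,ds\to c_2t^a,\qquad
\sup_{T\ge2}\frac1{R_T}\int_0^T\rho_s(y)\,ds\le\bar\rho(y).$$
\end{lemma}

\proof (a) Since $\psi$ is bounded and integrable, $\T_s\psi\le C(1\wedge s^{-d/\alpha})$. By dominated convergence, $s^{d/\alpha}\T_s\psi(y)\to p_1(0)\la\lambda,\psi\ra$ as $s\to\infty$. Integration in $s$ gives both assertions.

(b) Write $p_1(x)=\pi([|x|,\infty))$, where $\pi$ is a finite measure on $(0,\infty)$. Integrating over $x$ shows that $\int r^d\pi(dr)<\infty$. With $L=s^{1/\alpha}$, Fubini's theorem gives
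$$\rho_s(y)=L^{-d}\int\mu(B(y,rL))\,\pi(dr).$$
The ball $B(y,rL)$ lies between the balls of radii $rL\pm|y|$ centered at $0$. Hence (\ref{growth}) implies $\mu(B(y,rL))/\ell(L)\to c\,r^{d-\gamma}$ as $L\to\infty$. For $L\ge1$ we have $rL+|y|\le(1+r)(1+|y|)L$, and $\ell(\theta L)\le\theta^d\ell(L)$ for $\theta\ge1$. So the same ratio is at most $C(1+r)^d(1+|y|)^d$. Put $k(s)=s^{-d/\alpha}\ell(s^{1/\alpha})$. By dominated convergence,
\begin{equation}\label{rho}
\lim_{s\to\infty}\frac{\rho_s(y)}{k(s)}=c\int r^{d-\gamma}\pi(dr)>0,\qquad
\frac{\rho_s(y)}{k(s)}\le C(1+|y|)^d\quad(s\ge1).
\end{equation}

For small times, note that $w(y+z)\ge w(y)w(z)$, whence $w\le C\T_1w$. Therefore, for $0<s\le1$,
$$\int\rho_sw\,d\lambda=\int\T_sw\,d\mu\le C\int\T_{s+1}w\,d\mu=C\int\rho_{s+1}w\,d\lambda\le C,$$
by (\ref{rho}). Thus $\rho^0(y)=\int_0^1\rho_s(y)\,ds$ is integrable against $w$, and in particular finite almost everywhere.

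Finally, $k(s)=s^{-\gamma/\alpha}$ if $\gamma<d$, and $k(s)\sim\alpha^{-1}s^{-\gamma/\alpha}\log s$ if $\gamma=d$. In every row of the table, $R_T^{-1}\int_1^Tk(s)\,ds$ therefore has a finite positive limit. Also $R_T\to\infty$ and $R_{Tt}/R_T\to t^a$. Integrating (\ref{rho}) in $s$ gives (b), with $\bar\rho(y)=C(\rho^0(y)+(1+|y|)^d)$.\qed

\subsection{Proof of Theorem \ref{main}}

\noindent{\it Moments.} We use Kac's moment bound, as in \cite{DK}: order the $k$ time variables and apply the Markov property. By Lemma \ref{asym}, for $k=1,\dots,4$,
\begin{align}
\int(f_1^{T,w})^k\,dn
&\le\frac{k!}{F_T^k}\Big(\sup_y\int_0^T\T_sw(y)\,ds\Big)^{k-1}\int_0^T\!\!\int\rho_sw\,d\lambda\,ds\nonumber\\
&\le C\,\frac{Q_T^{k-1}R_T}{F_T^k}=C\Big(\frac{Q_T}{R_T}\Big)^{k/2-1}.\label{kac}
\end{align}
By (\ref{QR}) this tends to $0$ for $k=3,4$. The case $k=1$ shows that $\int_0^T\la N_s,w\ra\,ds$ has finite mean for every $T$. Since $\sup|\varphi/w|$ is a continuous norm on $\Sc$, it follows that $X_T$ is a continuous $\Sc'$-valued process.

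\medskip
\noindent{\it Covariances.} Let $\varphi,\psi\in\F$ and $s,t\in(0,1]$. By (\ref{rep}) and (\ref{mom}), the covariance $E\la X_T(s),\varphi\ra\la X_T(t),\psi\ra$ is a double time integral. Split it according to which time comes first, and use the Markov property in the form
$$\int\varphi(\omega(u))\psi(\omega(u+v))\,n(d\omega)=\int\rho_u(y)\varphi(y)\T_v\psi(y)\,dy.$$
The covariance becomes $J_T(s,\varphi;t,\psi)+J_T(t,\psi;s,\varphi)$, where
$$J_T(s,\varphi;t,\psi)=\int\varphi(y)\,(m_{T,y}\otimes q_{T,y})(D_{s,t})\,dy.$$
Here $D_{s,t}=\{(u,v)\in[0,1]^2:u\le s,\ u+v\le t\}$, and the two measures on $[0,1]$ are
$$m_{T,y}(du)=\frac T{R_T}\rho_{Tu}(y)\,du,\qquad q_{T,y}(dv)=\frac T{Q_T}\T_{Tv}\psi(y)\,dv.$$

Let $\sigma_a$ be the probability measure on $[0,1]$ with $\sigma_a([0,u])=u^a$ for $u>0$, so that $\sigma_0=\delta_0$. Lemma \ref{asym} says that, for almost every $y$, the distribution functions of $m_{T,y}$ and $q_{T,y}$ converge on $(0,1]$ to those of $c_2\sigma_a$ and $A\psi(y)\sigma_b$. Hence these measures converge weakly, and so do their products. The boundary of $D_{s,t}$ in $[0,1]^2$ lies in $\{u=s\}\cup\{u+v=t\}$. This set is null for $\sigma_a\otimes\sigma_b$, because neither factor has an atom outside $0$. The total mass of $m_{T,y}\otimes q_{T,y}$ is at most $C\bar\rho(y)$. So dominated convergence in $y$ yields
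$$J_T(s,\varphi;t,\psi)\to c_2\int\varphi\,A\psi\,d\lambda\int_{[0,s\wedge t]}(t-u)^b\,\sigma_a(du).$$
The first integral is a fixed positive multiple of the symmetric form $\Lambda(\varphi,\psi)$. Adding the two terms $J_T$ produces the time factor
$$\int_{[0,s\wedge t]}\big((t-u)^b+(s-u)^b\big)\,\sigma_a(du).$$
This equals $a\Gamma(s,t)$ if $d<\alpha$, $2a\Gamma(s,t)$ if $\gamma<\alpha\le d$, and $2\Gamma(s,t)$ if $\gamma=\alpha$. Thus, for a constant $K>0$,
\begin{equation}\label{cov}
E\la X_T(s),\varphi\ra\la X_T(t),\psi\ra\to K^2\Lambda(\varphi,\psi)\Gamma(s,t),\qquad s,t\in I.
\end{equation}
(If $0\in I$ and $s\wedge t=0$, both sides vanish.) By bilinearity, (\ref{cov}) holds for $\varphi,\psi\in\Sc$ too.

\medskip
\noindent{\it Finite-dimensional distributions.} A linear combination $\sum_jz_j\la X_T(s_j),\varphi_j\ra$, with $s_j\in I$ and $\varphi_j\in\Sc$, equals $\bar\Pi(f)$ for a function $f$ with $|f|\le Cf_1^{T,w}$. By (\ref{cf}), its characteristic function at $1$ is
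$$\exp\Big\{-\frac12\int f^2dn+O\Big(\int|f|^3dn\Big)\Big\}.$$
The error term tends to $0$ by (\ref{kac}), and $\int f^2dn$ converges by (\ref{cov}). So the finite-dimensional distributions converge to the centered Gaussian ones with covariance (\ref{limit}).

\medskip
\noindent{\it Tightness.} It suffices to consider $Z_T=\la X_T,\varphi\ra$ with $\varphi\in\F$. Apply Lemma \ref{max} to $f_t=f_t^{T,\varphi}$ and the partition of $I$ into $m$ intervals of equal length $\delta$. The modulus of continuity $\mathrm{osc}(Z_T,\delta)=\sup_{|s-t|\le\delta}|Z_T(t)-Z_T(s)|$ is at most three times $\max_j\sup_{t_{j-1}\le t\le t_j}|Z_T(t)-Z_T(t_{j-1})|$. By (\ref{kac}) with $k=4$, and (\ref{cov}) at the partition points,
$$\limsup_{T\to\infty}E\,\mathrm{osc}(Z_T,\delta)^4\le C\max_j\big(\Gamma(t_j,1)-\Gamma(t_{j-1},1)\big).$$
The right side tends to $0$ as $m\to\infty$, since $\Gamma(\cdot,1)$ is continuous on $I$. The variances of $Z_T(t_0)$ are bounded, by (\ref{cov}). These two facts imply tightness in $C(I)$ by the Arzel\`a--Ascoli criterion \cite[Theorem 7.3]{B}. Mitoma's theorem completes the proof.\qed

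\subsection{Proof of Proposition \ref{general}}

Let $H(r)=\int_{|x|\le r}h(x)\,dx$, so that $H(r)\sim c_0r^d$. Integration by parts gives
$$\int_1^ru^{-\gamma}\,dH(u)=r^{-\gamma}H(r)-H(1)+\gamma\int_1^ru^{-\gamma-1}H(u)\,du.$$
This is asymptotic to $c_0d(d-\gamma)^{-1}r^{d-\gamma}$ if $\gamma<d$, and to $c_0d\log r$ if $\gamma=d$. In both cases it diverges. Since $\nu$ is finite and $(1+u^\gamma)^{-1}\sim u^{-\gamma}$, the mass $\mu(B(0,r))$ has the same asymptotics.\qed

\end{document}
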